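# Absence of a BEC-type state and a ceiling on the interference contrast in a dilute gas above the BEC transition temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Wang conjectured that part of a trapped dilute gas lies in a BEC-type state at temperatures several times the transition temperature $T_c$. They used this conjecture to fit the unexpectedly high contrasts reported in Phys. Rev. A **71**, 043615 (2005). We disprove the conjecture for the equilibrium state of repulsively interacting bosons, with explicit bounds valid at finite atom number. We also derive a ceiling on the contrast of a single image. It holds for all plane-wave Bragg pulses, however velocity-selective, and is optimal at small fugacity. At $4\,\mu$K the ceiling is $0.025$, while the fitted contrast is $0.22$. Collisions during the flight are bounded to all orders in a kinetic model.

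## I. Introduction

Interference is the standard probe of coherence in ultracold gases, and high contrast is often read as a sign of Bose-Einstein condensation (BEC). A thermal cloud, however, also interferes with a displaced copy of itself. To interpret such an experiment, one needs to know how much contrast an interacting gas above $T_c$ can give.

This question was raised by Miller *et al.* [1]. With velocity-selective Bragg pulses they found contrasts well above the thermal prediction, and they suspected interactions. Yang and Wang [2] proposed a hybrid model, in which a proportion $P_{\rm con}$ of the atoms share one wave function. They obtained $P_{\rm con}$ from a decoherence argument with two fitting parameters. They left open whether velocity selection is related to the formation of this state.

Existing theory does not settle the matter at the experimental parameters. The coherence of trapped gases is known for ideal atoms and in mean-field approximations [3]. Deuchert, Seiringer and Yngvason [4] proved that above $T_c$ the one-body density matrix is ideal up to $o(N)$ in trace norm. Their limit requires the ratio of scattering length to thermal wavelength to vanish as $a/\lambda\sim N^{-5/6}$. A mean-field scaling is treated in Ref. [5]. For the homogeneous gas, Seiringer and Ueltschi [6] and Nam *et al.* [7] bounded the density and deduced exponential decay of correlations. None of these works bounds the contrast after velocity selection, or in a single image. The latter matters because fringes of random phase disappear from an average.

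Our approach is to compare the interacting gas with a sum of thermal clouds at temperatures $T/n$, using the path-integral estimates of Refs. [6,7]. The pattern of each cloud is a positive function blurred by the size of the source, as in point-source atom interferometry [8]. Velocity selection changes the function but not the blur.

In Sec. II we bound $NP_{\rm con}$ by a constant. We also obtain a trace-norm error that is linear in $a/\lambda$ up to a logarithm, without scaling the interaction. In Sec. III we derive the main result, the ceiling on the single-image contrast, and then treat collisions and the experiment. Section IV contains concluding remarks. The longer proofs are given in the appendices.

## II. The trapped gas at temperatures above $T_c$

### A. The model and the ideal gas

Consider bosons of mass $m$ with

$$H=\sum_i h_i+\sum_{i<j}V(\mathbf r_i-\mathbf r_j),\qquad h=\frac{\mathbf p^2}{2m}+\frac m2\sum_{\alpha=1}^3\omega_\alpha^2x_\alpha^2 .$$

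The potential $V\ge0$ is radial, with range $r_0$ and scattering length $a$. A hard core is allowed. We write $\beta=1/k_BT$, $\lambda^2=2\pi\hbar^2\beta/m$, $v_T^2=k_BT/m$ and $E_0=\frac\hbar2\sum_\alpha\omega_\alpha$, and assume

$$a\le\lambda/40,\qquad r_0\le\lambda/4,\qquad \beta E_0\le1/2. \tag{1}$$

Unless stated otherwise, the state is grand canonical, with fugacity $z$, mean atom number $N$ and one-body density matrix $\gamma$. We put $\Theta=(k_BT/\hbar)^3/\omega_1\omega_2\omega_3$ and define $T_c$ by $N/\Theta=\zeta(3)(T_c/T)^3$.

With $G_t=e^{-th}$, the ideal gas at fugacity $z<1$ has

$$\gamma_0=\sum_{n\ge1}z^nG_{n\beta}. \tag{2}$$

We use the notation

$$\mathcal N_j=\sum_{n\ge1}n^jz^n\,{\rm tr}\,G_{n\beta},\qquad g_s(z)=\sum_{n\ge1}n^{-s}z^n .$$

The fringes will vary along $x=x_1$, and the line of sight is $x_3$. By Mehler's formula, the $x$-dependent factor of $G_{n\beta}$ is proportional to

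$$\exp\Big\{-\frac{m\omega_1}{4\hbar}\big[(x+x')^2\tanh\theta_n+(x-x')^2\coth\theta_n\big]\Big\},\qquad\theta_n=\frac{n\beta\hbar\omega_1}2 .$$

A Gaussian integration shows that this is exactly a mixture of packets $e^{-(x-x_0)^2/4\xi_n^2}$. Their centers $x_0$ are normally distributed with variance $R_n^2$, where

$$\xi_n^2=\frac{\hbar\tanh\theta_n}{2m\omega_1},\qquad R_n^2=\frac{\hbar}{m\omega_1\sinh2\theta_n}. \tag{3}$$

For $\theta_n\ll1$ one has $\xi_n^2\simeq n\lambda^2/8\pi$ and $R_n^2\simeq v_T^2/n\omega_1^2$. Wide packets are thus present already in the ideal gas. Since ${\rm tr}\,G_{n\beta}\le n^{-3}{\rm tr}\,G_\beta$, the $n$th component contains at most a proportion $z^{n-1}n^{-3}$ of the atoms.

### B. Effect of the interaction

For a kernel $A$, with $\mathbf x=(x_1,x_2)$, define

$$I[A]=\int A(\mathbf x,x_3;\mathbf x',x_3)\,d\mathbf x\,d\mathbf x'\,dx_3 .$$

In one dimension, the double integral of $G_t$ equals its trace times $[(4\pi\hbar/m\omega)\tanh(t\hbar\omega/2)]^{1/2}$. Hence

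$$I[G_{n\beta}]\le n\lambda^2\,{\rm tr}\,G_{n\beta}. \tag{4}$$

For repulsive interactions it is known that $0\le\gamma(\mathbf r,\mathbf r')\le\gamma_0(\mathbf r,\mathbf r')$ [6,9]. The following theorem, proved in Appendix A, bounds the difference.

**Theorem 1.** Assume (1) and $0<z<1$, and set $\eta=9(a/\lambda)g_{3/2}(z)$. If $\mathcal F$ is the trace, the Hilbert-Schmidt norm, or $I$, then

$$\mathcal F[\gamma_0-\gamma]\le\eta\sum_{n\ge1}nz^n\mathcal F[G_{n\beta}]. \tag{5}$$

In trace norm,

$$\|\gamma_0-\gamma\|_1\le\frac{2z\Theta}{1-z}\,\eta\Big[8+\ln^{3/2}\frac1\eta\Big]. \tag{6}$$

### C. Upper bound on $P_{\rm con}$

Taking the trace in (5) gives $N\ge\mathcal N_0-\eta\mathcal N_1$. The mean atom number increases with the fugacity. Therefore $z\le\bar z$ for any $\bar z<1$ satisfying

$$N\le\mathcal N_0(\bar z)-\eta(\bar z)\,\mathcal N_1(\bar z). \tag{7}$$

In the limit $\beta E_0\to0$, such a $\bar z$ exists whenever $(T_c/T)^3<1-33a/\lambda$. For the gas of Ref. [1], this holds from $1.1T_c$ upward. Well above $T_c$ one may take $\bar z\simeq\zeta(3)(T_c/T)^3$.

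If $NP_{\rm con}$ atoms share a wave function, then $\gamma$ has an eigenvalue at least that large. The kernel inequality gives $\|\gamma\|\le\|\gamma_0\|$, so

$$NP_{\rm con}\le\frac{\bar z}{1-\bar z}. \tag{8}$$

The same bound holds in the canonical ensemble if $N\le\bar z[1-\eta(\bar z)]\,{\rm tr}\,G_\beta$ (Appendix A).

At several times $T_c$, no wave function holds even one atom on average. Pulses acting on independent atoms transform $\gamma$ unitarily, and selecting a diffraction order cannot increase its norm. Velocity selection therefore cannot create a BEC-type state either.

## III. Contrast of the interference pattern

### A. Description of the measurement

As in Refs. [1,2], we first let the atoms move independently after release. Plane-wave Bragg beams change the momentum by multiples of $\hbar k_r$, with amplitudes that depend only on momentum. Up to a plane-wave phase factor, the final wave function in diffraction order $l$ is therefore a convolution of the initial one.

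An atom in the state $\psi$ is then detected at $\mathbf X=(X,Y)$ with probability density

$$\sum_l\int dx_3\,|(u_l*\psi)(\mathbf X,x_3)|^2,\qquad\sum_l|\hat u_l(\mathbf p)|^2\le1. \tag{9}$$

The convolution is in the image plane, and the sum runs over the orders that are counted. Cross terms between orders vanish on averaging over the optical phase. We allow arbitrary $u_l$ in (9), and hence any number, shape and timing of pulses.

The part of the image to be analyzed is selected by a window

$$w(\mathbf X)=e^{-(X-X_c)^2/2L_w^2}\,w_2(Y),\qquad0\le w_2\le1,\quad 0<L_w\le\infty .$$

For the positions $\mathbf X_j$ recorded in one image, define

$$S_k=\sum_jw(\mathbf X_j)e^{ikX_j},\qquad C=2|S_k|/S_0, \tag{10}$$

where $k=2\pi/\lambda_f$ and $\lambda_f$ is the fringe spacing. For sinusoidal fringes under a Gaussian envelope, $C$ is the usual contrast. The two differ by at most about $10^{-4}$ when the envelope and the window are at least $\lambda_f$ wide.

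The mean of $S_k$ is ${\rm tr}\,A_k\gamma$, with $A_k=\sum_lu_l^\dagger we^{ikX}u_l$. We write $S_k^{(0)}={\rm tr}\,A_k\gamma_0$. The pulses enter our error estimate only through the dimensionless acceptance

$$\kappa=\lambda^2\sup_{\mathbf x}\sum_l\int w(\mathbf X)|u_l(\mathbf X-\mathbf x)|^2d\mathbf X. \tag{11}$$

### B. A ceiling for arbitrary pulses

Let

$$b_n=\exp\Big[-\frac{k^2}{2(R_n^{-2}+L_w^{-2})}\Big],\qquad B=(1-z)\sum_{n\ge1}z^{n-1}b_n\le b_1+z. \tag{12}$$

**Theorem 2.** Assume (1) and $0<z<1$.

(a) Every measurement of the form (9) satisfies $|S_k^{(0)}|\le BS_0^{(0)}$. The supremum of $|S_k^{(0)}|/S_0^{(0)}$ over these measurements is at least $b_1-2z$.

(b) For every $k$, including $k=0$, the interacting gas satisfies $\langle|S_k-S_k^{(0)}|^2\rangle\le\Delta^2$. Here, with $g=g_{-1/2}(z)$,

$$\Delta^2=(\kappa\eta\mathcal N_2)^2+\kappa\mathcal N_1+(\mathcal N_1-\mathcal N_0)+\kappa^2(g+161g^2)\mathcal N_2. \tag{13}$$

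(c) For $C_*>2B$ and $S_*>0$, a single image obeys

$${\rm Prob}\,(C\ge C_*,\ S_0\ge S_*)\le\left[\frac{2(1+B)\Delta}{(C_*-2B)S_*}\right]^2. \tag{14}$$

*Proof.* Convolutions commute with translations. By (3), the image produced by $G_{n\beta}$ is therefore a positive superposition of Gaussians in $X$, each of variance $R_n^2$. Multiplication by the window turns each into a Gaussian of variance $(R_n^{-2}+L_w^{-2})^{-1}$. The Fourier transform of that Gaussian at $k$ has modulus $b_n$ times its integral. Thus

$$|{\rm tr}\,A_kG_{n\beta}|\le b_nM_n,\qquad M_n={\rm tr}\,A_0G_{n\beta}.$$

The $b_n$ increase with $n$. The $M_n$ decrease, because $A_0\ge0$ and $G_{(n+1)\beta}\le G_{n\beta}$ as operators. Chebyshev's sum inequality, with weights $(1-z)z^{n-1}$, gives $\sum z^nb_nM_n\le B\sum z^nM_n$. This is the upper bound in (a).

For the lower bound, let $\psi_1$ be the centered packet of width $\xi_1$. Let $\chi$ be an arbitrarily narrow packet whose Fourier transform is smooth and compactly supported. The filter $\hat u=c\hat\chi/\hat\psi_1$ is admissible for small $c$ and maps $\psi_1$ to $c\chi$. As $\chi$ narrows, $|{\rm tr}\,A_kG_\beta|/M_1$ tends to $b_1$. Using $M_n\le M_1$ in the remaining terms, the supremum is at least $(1-z)b_1-z\ge b_1-2z$.

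Part (b) is derived in Appendix B. For (c), part (a) gives

$$|S_k|-BS_0\le|S_k-S_k^{(0)}|+B|S_0-S_0^{(0)}|.$$

The right side has root mean square at most $(1+B)\Delta$. On the event in (14), the left side is at least $(C_*/2-B)S_*$. Markov's inequality completes the proof. ∎

For a wide window and $\beta\hbar\omega_1\ll1$, $b_1$ is the thermal contrast $C_{\rm th}=e^{-k^2v_T^2/2\omega_1^2}$ of Refs. [1,2]. Velocity selection can thus gain at most a factor of two, apart from counting noise and terms of order $z$ and $\eta$. Since (14) concerns individual images, it also covers a coherent component whose wave function changes from run to run.

### C. Collisions during the flight

To examine the suggestion of Ref. [1], we now describe the flight by the classical Boltzmann equation. We assume an elastic collision kernel whose rate coefficient, cross section times relative speed, is at most $\Gamma$. As in Ref. [2], the delay between release and the pulses is neglected.

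The initial distribution is the thermal Gaussian profile of the trap times an arbitrary velocity distribution $f$ left by the pulses. We require only that $f\le K\varphi$, where $\varphi$ is a normalized Gaussian with diagonal covariance and variances at least $v_T^2$. Define

$$\rho(t)=\prod_\alpha\big[2\pi v_T^2(\omega_\alpha^{-2}+t^2)\big]^{-1/2},\qquad\epsilon=2KN\Gamma\int_0^\infty\rho(t)\,dt. \tag{15}$$

**Theorem 3.** If $\epsilon<1$, collisions during a flight of duration $\tau_f$ change the mean amplitude $S_k$ by at most

$$\frac{KN\int w\,d\mathbf X}{2\pi v_T^2\tau_f^2}\sum_{n\ge2}\frac{\epsilon^{n-1}}{\sqrt n}\,b_n, \tag{16}$$

where $b_n$ is evaluated with $R_n^2=v_T^2/n\omega_1^2$.

The proof is in Appendix C. The factors $b_n$ reappear because the center of mass of $n$ colliding atoms has variance $R_1^2/n$.

### D. Comparison with experimental results

We consider the series with the largest anomaly, which has pulse length $\tau_p=30\,\mu$s and $\lambda_f=170\,\mu$m. Reference [1] gives $N\approx5\times10^7$ sodium atoms, $T_c=0.6\,\mu$K and $\tau_f=48$ ms. Its Bragg detuning of 45 kHz corresponds to $k_r=1.43\times10^7\,{\rm m}^{-1}$ and a recoil velocity $v_r=39.5$ mm/s.

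We take $\omega_1\tau_f=20$ from Ref. [2], and $a=3$ nm, slightly above the sodium value. We assume that all trap frequencies are below 1 kHz. The window is a circular Gaussian with $L_w=\lambda_f$, centered on the diffracted cloud.

We represent the data by the curve fitted to them in Ref. [2],

$$C_{\rm fit}=\frac{C_{\rm th}+Q}{1+Q},\qquad Q=0.075\Big(\frac T{\mu{\rm K}}\Big)^{3/2}E_{2/3}\Big[\Big(\frac T{5.12\,\mu{\rm K}}\Big)^{3/2}\Big], \tag{17}$$

where $E_s(x)=\int_1^\infty t^{-s}e^{-xt}dt$. In the hybrid model $Q\simeq2\pi(v_T\tau_f/L)^2P_{\rm con}$, with $L$ the final size of the BEC-type component. That component must cover at least one fringe, so $L\ge\lambda_f$. This fixes the smallest population the model needs.

To evaluate $\kappa$, we use the two-level description of the two $\pi/2$ pulses [1]. At Doppler detuning $\delta$, the transfer probability is at most the smaller of $1$ and $\pi^2/(\pi^2/4+\delta^2\tau_p^2)$. Its integral over $\delta$ is below $12.1/\tau_p$. Plancherel's theorem along $X$ and the free propagator along $Y$ then give

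$$\kappa\le\frac{12.1\,L_w}{\sqrt{2\pi}\,v_T^2k_r\tau_p\tau_f}.$$

The fringe-averaged transfer probability in the window is about $0.45$. We therefore choose $S_*=0.4NL_w^2/(v_T\tau_f)^2$, slightly below the expected count. Direct substitution gives the following values.

| $T$ ($\mu$K) | 3 | 4 | 5 |
|---|---|---|---|
| $\bar z$ | 0.0097 | 0.0041 | 0.0021 |
| Bound on $\eta$ | $1.26\times10^{-3}$ | $6.1\times10^{-4}$ | $3.5\times10^{-4}$ |
| $NP_{\rm con}$ allowed by (8) | 0.0098 | 0.0042 | 0.0022 |
| $NP_{\rm con}$ needed in Ref. [2] | $3\times10^4$ | $2\times10^4$ | $1\times10^4$ |
| Bound on $\kappa$ | 0.037 | 0.028 | 0.023 |
| Bound on $\Delta$ | 2800 | 1500 | 1200 |
| $S_*$ | $2.3\times10^5$ | $1.7\times10^5$ | $1.4\times10^5$ |
| Ceiling $2B$ | 0.063 | 0.025 | 0.011 |
| $C_{\rm fit}$ | 0.248 | 0.219 | 0.187 |

The hybrid model needs more than $10^6$ times the allowed population. By (14), the probability that one image with $S_0\ge S_*$ reaches $C_{\rm fit}$ is below $0.02$ at each of these temperatures.

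For collisions we use the constant-rate approximation $\Gamma=8\pi a^2\cdot4v_T/\sqrt\pi$. We let the pulses exchange atoms at $|v_1|<v_r/2$ with those at $v_1+v_r$. Then $f$ is bounded by the larger of two Maxwellians centered at $0$ and $v_r$. For $T\ge4\,\mu$K, a Gaussian centered at $v_r/2$ with variance $v_T^2/0.7$ along $x$ gives $K=1.65$.

The product $\omega_2\omega_3$ is fixed by $N$, $T_c$ and $\omega_1$. The inequality $(1+\omega_2^2t^2)(1+\omega_3^2t^2)\ge(1+\omega_2\omega_3t^2)^2$ then gives $\int\rho\,dt\le\rho(0)\times4.1$ ms. Hence $\epsilon\le0.18$ at $4\,\mu$K and $\epsilon\le0.15$ at $5\,\mu$K.

By (16), collisions add at most $0.13$ and $0.06$ to the contrast at these two temperatures. Neither closes the gap in the table. At $3\,\mu$K the bound (16) is too weak to decide.

## IV. Concluding remarks and discussions

A harmonically trapped repulsive gas in equilibrium contains no BEC-type state in the temperature range considered in Ref. [2]. With independent flight, its single-image contrast obeys a ceiling that has no fitting parameter and does not depend on the pulse sequence. The ceiling is optimal up to terms of order $z$.

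These results remove the explanation of Ref. [2], but they do not explain the contrasts of Ref. [1]. Our comparison uses the published fit and nominal parameters, since we have not reanalyzed the images. As usual, the sodium interaction is modeled by a repulsive potential. Theorem 3 is proved within a classical kinetic model, which omits mean-field forces and Bose enhancement. A fully quantum treatment of the interacting flight remains open.

The remaining candidates include an initial cloud out of equilibrium, an anharmonic trap, beams or stray forces that vary across the cloud, and the image analysis. An experiment could distinguish the last from the others by evaluating (10) directly, without fitting an envelope. Repeated violation of the ceiling beyond the error (13) would show that one of the physical assumptions fails.

## Appendix A: Proof of Theorem 1

It suffices to treat bounded $V$. Truncating $V$ does not increase $a$, and the path integrals below converge by dominated convergence when the truncation is removed. The union bound follows Ref. [6], and the division of imaginary time into slices follows Ref. [7]. Here they are applied to the full kernel in a trap.

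**1. Path representation.** Let $W^t_{\mathbf r\mathbf r'}$ be the Wiener measure including the trap weight, so that its mass is $G_t(\mathbf r,\mathbf r')$. A path of duration $n\beta$ consists of $n$ legs. Two legs interact through the integral of $V$ at equal times. Let $U(\omega)$ be the sum over pairs of legs of one path, and $U(\omega,\omega')$ the sum over pairs from two paths.

Let $\mathcal L$ be the Poisson process of loops with intensity

$$\nu=\sum_{j\ge1}\frac{z^j}{j}\int d\mathbf r\,W^{j\beta}_{\mathbf r\mathbf r},$$

reweighted by the Boltzmann factor of all interactions. Ginibre's representation [9] states that $\gamma=\mathbb E\gamma_{\mathcal L}$, where

$$\gamma_{\mathcal L}(\mathbf r,\mathbf r')=\sum_nz^n\int W^{n\beta}_{\mathbf r\mathbf r'}(d\omega)\,e^{-U(\omega)-\sum_{\omega'\in\mathcal L}U(\omega,\omega')}. \tag{A1}$$

In particular, $0\le\gamma_{\mathcal L}\le\gamma_0$ pointwise. Dropping the interactions of one or two marked loops gives, for any $\Phi\ge0$,

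$$\mathbb E\sum_{\omega\in\mathcal L}\Phi(\omega)\le\int\Phi\,d\nu,\qquad\mathbb E\sum_{\omega\ne\omega'}\Phi(\omega)\Phi(\omega')\le\Big(\int\Phi\,d\nu\Big)^2. \tag{A2}$$

**2. One time slice.** Set $\tau=\beta/10$, $H_0=-(\hbar^2/m)\nabla^2$ and $H_1=H_0+V$. Define

$$\phi=1-e^{-\tau H_1}1,\qquad J=\int\phi\,d\mathbf r\le\tau\int V\,d\mathbf r .$$

Let $1-u$ be the zero-energy scattering solution. Then $H_0u=V(1-u)\ge0$ has integral $4\pi\hbar^2a/m$, and Newton's theorem gives $0\le u\le a/r$. Since $e^{-\tau H_1}(1-u)=1-u$, we have $\phi=u-e^{-\tau H_1}u\le u$. Write

$$\phi=(1-e^{-\tau H_0})u+(e^{-\tau H_0}-e^{-\tau H_1})u .$$

The first term has integral $4\pi\hbar^2a\tau/m=a\lambda^2/5$. By symmetry of the kernels, the second has integral $\int\phi u$. For any $R>0$,

$$\int\phi u\le\frac{aJ}R+\int_{r<R}\frac ar\Big(\frac ar-\frac aR\Big)d\mathbf r=\frac{aJ}R+2\pi a^2R .$$

Optimizing $R$ gives $J\le a\lambda^2/5+(8\pi a^3J)^{1/2}$. With $a\le\lambda/40$, this implies

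$$J\le0.2645\,a\lambda^2. \tag{A3}$$

Let $\mathcal K(\mathbf r_1,\mathbf r_2;\mathbf r_1',\mathbf r_2')$ be the integral of $1-e^{-\int_0^\tau V}$ over two free paths $\mathbf r_i\to\mathbf r_i'$. Including the trap would only decrease it. By translation invariance,

$$\ell(\mathbf r_1-\mathbf r_1')=\int\big[\mathcal K(\mathbf r_1,\mathbf r_2;\mathbf r_1',\mathbf r_2')+\mathcal K(\mathbf r_1,\mathbf r_2;\mathbf r_2',\mathbf r_1')\big]d\mathbf r_2\,d\mathbf r_2' \tag{A4}$$

is a nonnegative convolution kernel with integral $2J$.

**3. Union bound.** In $\gamma_0-\gamma$, use $1-e^{-\sum v_i}\le\sum(1-e^{-v_i})$, where $i$ runs over pairs of simultaneous slices. Then apply (A2). Two kinds of terms arise.

- A slice of the open path meets a slice of a $j$-leg loop. The $j$ choices of leg cancel the factor $1/j$ in $\nu$, and the rest of the loop gives $z^jG_{j\beta-\tau}$. This produces the first term of (A4).
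- Two slices of the open path, $j$ legs apart, meet. The portion between them also gives $z^jG_{j\beta-\tau}$. This produces the second term of (A4).

Since $G_t\le\lambda^{-3}(\beta/t)^{3/2}$ pointwise, the sum over $j$ is at most $\sigma=0.9^{-3/2}\lambda^{-3}g_{3/2}(z)$ in both cases. We obtain the kernel inequality

$$0\le\gamma_0-\gamma\le\sigma\mathcal E,\qquad\mathcal E=\sum_nz^n\sum_{i=0}^{10n-1}G_{i\tau}\,\ell\,G_{n\beta-(i+1)\tau}. \tag{A5}$$

**4. Derivation of Eq. (5).** Each $\mathcal F$ is monotone and subadditive on nonnegative kernels. For any translation $\mathcal T$,

$$\mathcal F[G_s\mathcal TG_{s'}]\le\mathcal F[G_{s+s'}].$$

For the trace and the Hilbert-Schmidt norm, this is Hölder's inequality for Schatten norms. For $I$, the expression factorizes over coordinates. The $x_3$ factor is a trace. Each other factor is an overlap of the centered Gaussians $G_s1$ and $G_{s'}1$ (one may be constant), which is largest without translation.

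Next, $\sinh x/\sinh(x-y)\le e^yx/(x-y)$ for $0\le y<x$. In one dimension, ${\rm tr}\,G_t=1/[2\sinh(t\hbar\omega/2)]$, and the double integral of $G_t$ is proportional to $\sinh^{-1/2}(t\hbar\omega)$. Hence

$$\mathcal F[G_{n\beta-\tau}]\le\vartheta\,\mathcal F[G_{n\beta}],\qquad\vartheta=0.9^{-3}e^{1/20}<1.4421 .$$

It follows that

$$\mathcal F[\mathcal E]\le20J\vartheta\sum_nnz^n\mathcal F[G_{n\beta}]. \tag{A6}$$

By (A3), $20J\vartheta\sigma\le8.94(a/\lambda)g_{3/2}(z)\le\eta$. This proves (5).

**5. Derivation of Eq. (6).** Put $D=\gamma_0-\gamma$. Since ${\rm tr}\,D\ge0$, the norm $\|D\|_1$ is at most twice the sum of the positive eigenvalues of $D$. Since $D\le\gamma_0$ as operators, these eigenvalues are bounded, in decreasing order, by those of $\gamma_0$.

The number of levels of $\beta h$ below $\Lambda$ is at most $e^3{\rm tr}\,G_{3\beta/\Lambda}\le\Lambda^3\Theta$. The other levels contribute at most $8\Theta e^{-\Lambda/2}z/(1-z)$ to ${\rm tr}\,\gamma_0$. The Cauchy-Schwarz inequality therefore gives

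$$\tfrac12\|D\|_1\le(\Lambda^3\Theta)^{1/2}\|D\|_2+\frac{8z\Theta}{1-z}e^{-\Lambda/2}.$$

By (5), $\|D\|_2\le\eta(\Theta/8)^{1/2}z/(1-z)$. The choice $\Lambda=2\ln(1/\eta)$ gives (6). ∎

**6. Fixed atom number.** Let $Z_M$ be the partition function of $M$ atoms. In (A1), $z^n$ is now replaced by $Z_{M-n}/Z_M$, and the loops contain $M-n$ atoms.

Suppose that $Z_{M'-1}/Z_{M'}\le\bar z$ for all $M'<M$. The loops of the $(M-1)$-atom gas then satisfy the first inequality in (A2) at fugacity $\bar z$. Keeping only one-leg paths in the trace of the density matrix, steps 3 and 4 give

$$M\ge\frac{Z_{M-1}}{Z_M}\,[1-\eta(\bar z)]\,{\rm tr}\,G_\beta .$$

Under the condition stated after (8), induction yields $Z_{M-1}/Z_M\le\bar z$ for all $M\le N$. The canonical kernel is therefore bounded by $\gamma_0(\bar z)$, and (8) follows.

## Appendix B: Derivation of Eq. (13)

Write $A=A_k$, so that $\|A\|\le1$. By (11) and the Cauchy-Schwarz inequality, the in-plane kernel of $A$ is bounded by $\kappa/\lambda^2$. Thus

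$$|{\rm tr}\,AD|,\ |{\rm tr}\,A^\dagger D|\le\kappa\lambda^{-2}I[D] \tag{B1}$$

for any nonnegative kernel $D$.

The two-body density matrix is represented by two open paths, summed over both pairings of their endpoints [9]. Each path is weighted as in (A1), and there is an additional factor $e^{-U(\omega_1,\omega_2)}$. With $P$ the exchange operator,

$$\gamma^{(2)}=(1+P)\,\mathbb E[\gamma_{\mathcal L}\otimes\gamma_{\mathcal L}]-D^{(2)}.$$

The kernel $D^{(2)}$ is nonnegative. It is bounded by the ideal two-path integral of $1-e^{-U(\omega_1,\omega_2)}$.

In $\langle|S_k|^2\rangle$, the terms with two different atoms give ${\rm tr}[(A^\dagger\otimes A)\gamma^{(2)}]$. The terms with the same atom give at most ${\rm tr}\,A_0\gamma\le\kappa\mathcal N_1$, by (4) and (B1). The exchange term obeys

$$|{\rm tr}\,A^\dagger\gamma_{\mathcal L}A\gamma_{\mathcal L}|\le\|\gamma_0\|_2^2=\mathcal N_1-\mathcal N_0 .$$

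After subtraction of $S_k^{(0)}$, the direct term becomes $\mathbb E\,[{\rm tr}\,A^\dagger(\gamma_0-\gamma_{\mathcal L})\;{\rm tr}\,A(\gamma_0-\gamma_{\mathcal L})]$. With $\mathcal Y=I[\gamma_0-\gamma_{\mathcal L}]$, we get

$$\langle|S_k-S_k^{(0)}|^2\rangle\le\kappa\mathcal N_1+\mathcal N_1-\mathcal N_0+\frac{\kappa^2}{\lambda^4}\Big(\mathbb E\mathcal Y^2+(I\otimes I)[D^{(2)}]\Big). \tag{B2}$$

**1. Interaction of the two open paths.** Integrate the endpoints of an ideal open path as in $I$. Remove a slice $\mathbf r\to\mathbf r'$ at position $i\in\{0,\dots,9\}$ within a leg. Let $q_i(\mathbf r',\mathbf r)$ be the weight of the remainder, summed over path lengths and over the choice of leg.

The in-plane factors of $q_i$ are at most one. Its $x_3$ factor is a one-dimensional heat kernel of duration $n\beta-\tau$. Hence

$$q_i\le\sum_n\frac{nz^n}{\lambda\sqrt{0.9n}}=\frac g{\lambda\sqrt{0.9}}\equiv\sigma' .$$

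Apply the union bound to $1-e^{-U(\omega_1,\omega_2)}$. For the direct pairing, each term is $\mathcal K$ closed by two factors $q_i$. For the exchanged pairing, $I\otimes I$ joins the head of each path to the tail of the other. This again gives two factors $q_i$, now with the final arguments of $\mathcal K$ interchanged.

Bounding one factor by $\sigma'$ leaves the kernel (A4). By (A3), (A6) and (4),

$$(I\otimes I)[D^{(2)}]\le\sigma'I[\mathcal E]\le g\lambda^4\mathcal N_2. \tag{B3}$$

**2. Fluctuations of the loops.** We have $\mathcal Y\le\mathcal Y_0+\sum_{\omega'\in\mathcal L}\Phi(\omega')$. Here $\mathcal Y_0$ and $\Phi(\omega')$ are the integrals of $1-e^{-U(\omega)}$ and $1-e^{-U(\omega,\omega')}$ over ideal open paths, with endpoints integrated as in $I$.

Step 3 of Appendix A shows that $\mathcal Y_0+\int\Phi\,d\nu\le\sigma I[\mathcal E]\le\eta\lambda^2\mathcal N_2$. By (A2),

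$$\mathbb E\mathcal Y^2\le(\eta\lambda^2\mathcal N_2)^2+\int\Phi^2d\nu. \tag{B4}$$

For a slice $s$ of a loop, let $\Psi(s)$ be the integral of $1-e^{-\int V}$ over all free slices, including their starting points. A $j$-leg loop has $10j$ slices, so

$$\Phi\le\sigma'\sum_s\Psi(s),\qquad\Phi^2\le10j\,\sigma'^2\sum_s\Psi(s)^2 .$$

When $s$ is a free Brownian slice, Minkowski's inequality bounds the root mean square of $\Psi(s)$ by $\int\phi^{1/2}d\mathbf r$. The function $\phi$ is at most the probability that the relative motion reaches the range of $V$. For $r>r_0$, the reflection principle gives

$$\phi(r)\le e^{-5\pi(r-r_0)^2/\lambda^2}.$$

With $r_0\le\lambda/4$, integration gives $\int\phi^{1/2}d\mathbf r<0.97\lambda^3$.

The rest of the loop contributes a trace ${\rm tr}\,\mathcal TG_{j\beta-\tau}\le\vartheta\,{\rm tr}\,G_{j\beta}$. Therefore

$$\int\Phi^2d\nu\le\sum_j\frac{z^j}j(10j)^2\sigma'^2\lambda^6\vartheta\,{\rm tr}\,G_{j\beta}\le161g^2\lambda^4\mathcal N_1. \tag{B5}$$

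Inserting (B3)-(B5) into (B2) and using $\mathcal N_1\le\mathcal N_2$ gives (13). ∎

## Appendix C: Derivation of Eq. (16)

Gaussian majorants for a dilute cloud in vacuum go back to Illner and Shinbrot [10]. Here we follow the narrowing of the Gaussian at each order, which is what controls the fringes.

The Boltzmann equation reads $(\partial_t+\mathbf v\cdot\nabla)F=(\mathcal Q^+-\mathcal Q^-)(F,F)$, where

$$\mathcal Q^+(F,F')=\int d\mathbf u\,d\boldsymbol\Omega\;\mathcal B(|\mathbf u|,\hat{\mathbf u}\cdot\boldsymbol\Omega)\,F\Big(\mathbf r,\mathbf v+\frac{\mathbf u-\mathbf u_*}2\Big)F'\Big(\mathbf r,\mathbf v+\frac{\mathbf u+\mathbf u_*}2\Big).$$

Here $\mathbf u_*=|\mathbf u|\boldsymbol\Omega$ and $\int\mathcal B\,d\boldsymbol\Omega\le\Gamma$. The loss term $\mathcal Q^-$ is the same expression with $\mathbf u_*=\mathbf u$.

Expand $F=\sum_nF_n$. The term $F_1$ is the collisionless solution. For $n\ge2$, $F_n$ vanishes initially and has the source $\sum_{i+j=n}(\mathcal Q^+-\mathcal Q^-)(F_i,F_j)$.

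Let $\mathcal M_1(\mathbf r,\mathbf v;t)$ be the free evolution of the normalized trap profile times $\varphi$. For $s>0$, let $\mathcal M_s$ be the centered, normalized Gaussian whose covariance is that of $\mathcal M_1$ divided by $s$. Writing $\zeta=(\mathbf r,\mathbf v)$ and $n=i+j$, we have

$$\mathcal M_i(\zeta-\zeta_1)\mathcal M_j(\zeta-\zeta_2)=\mathcal M_n\Big(\zeta-\frac{i\zeta_1+j\zeta_2}n\Big)\mathcal M_{ij/n}(\zeta_1-\zeta_2), \tag{C1}$$

$$\int\mathcal M_s\,d\mathbf v\le s^{3/2}\rho(t). \tag{C2}$$

Say that a function has *order $n$ and weight $\mu$* if it is a superposition, with total weight at most $\mu$, of functions

$$c(\mathbf v)\,\mathcal M_n(\zeta-\zeta_0),\qquad|c|\le1 .$$

Free motion preserves order and weight. The function $F_1$ has order $1$ and weight $KN$.

Apply $\mathcal Q^\pm$ to two such elementary functions, of orders $i$ and $j$. At fixed $\mathbf u$ and $\boldsymbol\Omega$ the velocity shifts are constants, so (C1) gives a function of order $n$. Its coefficient is $\mathcal M_{ij/n}$, evaluated at a fixed point shifted in velocity by $\mathbf u_*$.

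The measure $\mathcal B\,d\mathbf u\,d\boldsymbol\Omega$ is invariant under interchange of $\hat{\mathbf u}$ and $\boldsymbol\Omega$. By (C2), the resulting weight is therefore at most $\Gamma(ij/n)^{3/2}\rho(t)$ for either sign. Thus $F_n$ has order $n$ and weight $\mu_n$, where

$$\mu_1=KN,\qquad\mu_n(t)=2\Gamma\sum_{i+j=n}\Big(\frac{ij}n\Big)^{3/2}\int_0^t\rho\,\mu_i\mu_j\,dt' .$$

Induction gives

$$\mu_n(t)=KNn^{-3/2}\epsilon(t)^{n-1},\qquad\epsilon(t)=2KN\Gamma\int_0^t\rho\,dt'\le\epsilon. \tag{C3}$$

For $\epsilon<1$ the series converges in $L^1$, and by (C2) the spatial densities converge uniformly. Its sum therefore solves the Boltzmann equation. Gronwall's inequality in $L^1$ shows that it is the only solution with bounded spatial density.

At fixed $\mathbf v$, $\mathcal M_n$ is a Gaussian in $x$ of variance $v_T^2/n\omega_1^2$. The windowed Fourier transform thus supplies the factor $b_n$, as in Theorem 2. The marginal of $\mathcal M_n$ in the image plane is at most $n/(2\pi v_T^2\tau_f^2)$. Hence

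$$\Big|\int we^{ikx}F_n\,d\mathbf r\,d\mathbf v\Big|\le\frac{n\mu_nb_n}{2\pi v_T^2\tau_f^2}\int w\,d\mathbf X .$$

Summing over $n\ge2$ with (C3) gives (16). ∎
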